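\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pow}{\mathsf{pow}}
\newcommand{\tip}{\mathsf{tip}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\capr}{\mathsf{cap}}
\newcommand{\cupr}{\mathsf{cup}}

\title{Weighted Planar Two-Centers in $O(n^{4/3+\eps})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weighted two-center problem: given $n$ weighted points in the
plane, place two centers so that the largest weighted distance from a point to
its nearer center is minimized. Its decision version asks whether two points can
pierce $n$ disks of arbitrary radii. We solve the problem exactly in
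$O(n^{4/3+\eps})$ expected time for any fixed $\eps>0$, with both multiplicative
and additive weights. The published bounds were at least quadratic. We also show
that the problem is at least as hard as deciding whether each of $n$ points lies
on one of $n$ lines. So the exponent $4/3$ is optimal unless it can be lowered
for this variant of Hopcroft's problem.
\end{abstract}

\section{Introduction}
In the weighted planar 2-center problem, the input consists of points
$s_1,\dots,s_n$ in the plane, weights $w_i>0$ and real addends $a_i$. The goal is
to find centers $c_1,c_2$ attaining
\[
  r^*=\min_{c_1,c_2}\ \max_{i}\ \min_{j\in\{1,2\}}\ \bigl(w_i\|s_i-c_j\|+a_i\bigr).
\]
The case $a_i=0$ is the classical weighted facility location problem. The case
$w_i=1$ contains the 2-center problem for disks, which asks for two smallest
congruent disks such that every input disk meets one of them.

The unweighted problem is well understood. In 1997, Sharir~\cite{Sharir} gave the
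first near-linear algorithm, with running time $O(n\log^9 n)$. It was improved by
Eppstein~\cite{Eppstein}, Chan~\cite{Chan99} and Wang~\cite{Wang}. Choi and
Ahn~\cite{ChoiAhn} reached $O(n\log n)$ time when the two optimal disks overlap
substantially and when the points are in convex position. Finally Cho, Oh, Wang
and Xue~\cite{Cho} obtained this optimal bound for all inputs.

Much less is known with weights. We have $r^*\le r$ exactly when each disk
$D_i(r)$, with center $s_i$ and radius $(r-a_i)/w_i$, contains $c_1$ or $c_2$ for
some choice of the centers. So the decision version is the following problem.
\begin{quote}
\textbf{The 2-piercing problem.} Given a set $\D$ of $n$ closed disks of arbitrary
positive radii, find two points such that every disk contains one of them, or
report that there are none.
\end{quote}
In 1984, Drezner~\cite{Drezner} solved the weighted problem by examining the
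$O(n^2)$ partitions of the points by a line. With Dyer's linear-time 1-center
algorithm~\cite{Dyer} this takes $O(n^3)$ time. Ahn et al.~\cite{Ahn} solved the
2-center problem for disks in $O(n^2\log^3 n)$ expected time. Kang, Choi and
Ahn~\cite{Kang} improved the logarithmic factors for that problem and for
2-piercing. To our knowledge, no subquadratic algorithm has been published for any
of these problems. The near-linear algorithms above do not carry over, because
they rely on all the disks $D_i(r)$ being congruent.

\subsection{Our results}
We solve the 2-piercing problem and the weighted 2-center problem in
$O(n^{4/3+\eps})$ expected time, for any fixed $\eps>0$
(Theorems~\ref{thm:decision} and~\ref{thm:main}). The algorithms are Las Vegas and
need no general position assumption.

Our starting point is the method of Choi and Ahn~\cite{ChoiAhn}, which builds on
those of Chan~\cite{Chan99} and Wang~\cite{Wang}. They order the constraints by
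angle, so that one center is responsible for an interval of the order. They store
intersections of constraints in a balanced tree, and intersect \emph{all pairs} of
canonical nodes of an interval independently. This gives the small parallel depth
that parametric search needs. We apply the method to the \emph{tangent lines} of
the disks, ordered by slope. Envelopes of tangent lines are a familiar tool for
transversal problems; see for example~\cite{Bhattacharya}. We show that the
pairwise intersections yield $O(n\log^2 n)$ points, one of which can serve as a
center.

It remains to test, for each candidate $p$, whether the disks missing $p$ have a
common point. Listing these disks by the off-line range searching of Agarwal,
Ezra and Sharir~\cite{AES} would cost about $n^{15/11}$ time. Instead we run
Clarkson's linear programming algorithm~\cite{Clarkson95} with range queries, in
the spirit of~\cite{Chan96}. It only asks for the few disks that miss $p$
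\emph{and} violate a tentative second center. The corresponding ranges in
$\mathbb{R}^3$ have a union of near-quadratic complexity. Hence the technique for
shallow ranges of Matou\v{s}ek~\cite{Matousek} and of Sharir and Shaul~\cite{SS}
handles them as cheaply as planar ranges.

We also explain why a near-linear algorithm should not be expected. In the
\emph{uncovered point problem} we are given $n$ points and $n$ lines, and ask
whether some point lies on none of the lines. This is a variant of Hopcroft's
problem. It can be solved in about $n^{4/3}$ time by the same methods
(see~\cite{ChanZheng}), and we know of no algorithm with a smaller exponent. We
reduce it to 2-piercing in $O(n\log n)$ time (Theorem~\ref{thm:hard}). This is a
conditional result, not an unconditional lower bound.

\section{Preliminaries}
A \emph{top line} of a disk is a nonvertical tangent line that has the disk below
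it. A \emph{bottom line} has the disk above it. For a disk $D$ with center
$(x_D,y_D)$ and radius $\rho_D$, the bottom line of slope $t$ has intercept
\[
  \min_{(x,y)\in D}(y-tx)=y_D-tx_D-\rho_D\sqrt{1+t^2}.
\]
The derivative of this function of $t$ is minus the $x$-coordinate of the point of
tangency. The functions of two distinct disks agree at most twice. Top lines behave
symmetrically. Let $L^-(t)$ be the highest bottom line and $L^+(t)$ the lowest top
line of slope $t$, over all disks of $\D$. Let $\cupr(D)$ be the set of points on or
above all bottom lines of $D$, and $\capr(D)$ the set of points on or below all its
top lines.

The \emph{power} of a point $z$ with respect to $D$ is
$\pow_D(z)=\|z-(x_D,y_D)\|^2-\rho_D^2$. We lift $D$ to the point
$D^*=(x_D,y_D,x_D^2+y_D^2-\rho_D^2)$. For fixed $z$ and $\tau$, the condition
$\pow_D(z)>\tau$ says that $D^*$ lies strictly above a nonvertical plane.

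We use the real RAM in which roots of polynomials of constant degree can be found
and compared. A \emph{comparison} is a semialgebraic test of constant size on
$O(1)$ disks, and our decision algorithm accesses the disks only by comparisons.
It takes $R$ \emph{rounds} if its comparisons form $R$ batches, each determined by
the outcomes of the earlier batches.

Let $N=\Theta(n\log^2 n)$ bound the numbers of disks and candidates. Fix an integer
$h\ge1$ and put $b=\lceil N^{1/(3h)}\rceil$. We write $O^*(f)$ for $O(f\cdot b^{c})$,
where $c$ is an absolute constant and the hidden factor may depend on $h$. This
absorbs factors $(\log N)^{O(h)}$. For large $h$, an $O^*(f)$ bound is $O(fn^\eps)$.
``With high probability'' means with probability at least $1-N^{-c'}$, for a
constant $c'$ as large as we wish.

\begin{fact}[\cite{Clarkson87,HW}]\label{fact:net}
Let $X$ be a set of at most $N$ objects, each given by $O(1)$ reals. Consider the
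subsets of $X$ defined by a fixed first-order formula over the reals with $O(1)$
parameters. With high probability, $b$ random elements of $X$ hit every such subset
of size at least $c(|X|/b)\log N$, for a suitable constant $c$. Likewise, a sample
that keeps each element with probability $1/b$ hits every such subset of size at
least $K=cb\log N$.
\end{fact}

\begin{fact}[\cite{PachSharir}]\label{fact:env}
The lower envelope of $m$ triangles in $\mathbb{R}^3$ has complexity
$O(m^2\alpha(m))$, where $\alpha$ is the inverse Ackermann function.
\end{fact}

\section{Algorithm for the weighted 2-center problem}
We first solve the 2-piercing problem, in three phases. Phase~1 computes a set $Z$
of candidates for one piercing point. Phase~2 provides a routine that reports, for
many pairs of points at once, the disks served by neither point. Phase~3 uses this
routine to test all the candidates. Parametric search then gives $r^*$.

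\subsection{Phase 1: Candidates}
\subsubsection{Data structure}
The intercepts of $L^-(t)$ and $L^+(t)$ are envelopes of $n$ functions that pairwise
agree at most twice. So each has at most $2n-1$ pieces~\cite{SA}. Let
$t_1<\dots<t_{M-1}$ be the breakpoints of both, with $t_0=-\infty$ and $t_M=+\infty$.
Let $I_k$ be the set of reals in $[t_{k-1},t_k]$. For $t\in I_k$, the line $L^-(t)$
is a bottom line of one disk $A_k$, and $L^+(t)$ is a top line of one disk $C_k$.

We build a balanced binary tree with leaves $I_1,\dots,I_M$. For a node $v$, let
$I_v$ be the union of its leaves. We store at $v$ the convex regions
\begin{align*}
B_v&=\{z : z \text{ is on or above } L^-(t) \text{ for all } t\in I_v\},\\
T_v&=\{z : z \text{ is on or below } L^+(t) \text{ for all } t\in I_v\}.
\end{align*}
Any range of leaves is the disjoint union of the leaf sets of $O(\log n)$
\emph{canonical nodes}. For $1\le k\le M$ define
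\begin{align*}
\mathcal{B}(k)&=\{\cupr(A_k)\}\cup\{B_v : v \text{ is canonical for the leaves } k+1,\dots,M\},\\
\mathcal{T}(k)&=\{\capr(C_k)\}\cup\{T_v : v \text{ is canonical for the leaves } 1,\dots,k-1\}.
\end{align*}
Let $X$ be a cap or a region $T_v$, and let $Y$ be a cup or a region $B_v$. We write
$\tip(X,Y)$ for the rightmost point of $X\cap Y$, if it exists and is unique.

\begin{lemma}\label{lem:tree}
The tree can be built in $O(n\log^2 n)$ time and $O(\log^3 n)$ rounds. Afterwards,
membership of a point in $B_v$ or $T_v$ can be tested in $O(\log n)$ time, and
$\tip(X,Y)$ can be computed in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
We compute the two envelopes by divide and conquer, merging lists of breakpoints by
independent binary searches. At a leaf, $B_v$ is bounded by a circular arc and at
most two rays. At an inner node, $B_v$ is the intersection of the regions of the two
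children. Every slope of the left child is at most every slope of the right child.
So the difference of their boundary functions is monotone, and $\partial B_v$ is a
prefix of one boundary followed by a suffix of the other. We find the switch by
nested binary search in $O(\log^2 n)$ steps, for all nodes of a level together, and
store the chain in an array. Its size is linear in the number of leaves of $v$. The
regions $T_v$ are symmetric.

Membership takes one binary search. Finally,
$X\cap Y=\{(x,y): g(x)\le y\le f(x)\}$ with $f$ concave and $g$ convex. The value and
the one-sided derivatives of the concave function $f-g$ at a point tell on which
side the largest $x$ with $f(x)\ge g(x)$ must lie. A nested binary search over the
vertices of the two chains leaves one pair of pieces, which we treat directly.
\end{proof}

\subsubsection{Reducing the search space to near-linear size}
For a disk $C$, let $z_C(t)$ be the point where its top line of slope $t$ touches
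it. This point moves to the right as $t$ decreases. We call $t$ \emph{safe} for $C$
if $z_C(t)$ is on or above every bottom line, of every disk, with slope at least $t$.

\begin{lemma}\label{lem:safe}
If $t$ is safe for $C$, so is every $t'>t$.
\end{lemma}
\begin{proof}
Let $L$ be a bottom line of slope at least $t'$. The point $z_C(t)$ is on or above
$L$. The upper boundary of $C$ has slope at most $t'$ between $z_C(t')$ and
$z_C(t)$, so its height over $L$ does not increase from left to right. Hence
$z_C(t')$ is on or above $L$.
\end{proof}

Let $k(C)$ be the least $k<M$ for which $t_k$ is safe for $C$, or $M$ if there is
none. The slope $t_k$ is safe exactly when $z_C(t_k)\in B_v$ for all canonical nodes
$v$ of the leaves $k+1,\dots,M$. So binary search finds $k(C)$ in $O(\log^3 n)$ time.
The set $Z$ consists of the following points, whenever they are defined.
\begin{enumerate}
\item The rightmost point of each disk.
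\item $\tip(X,Y)$ for all $k$, all $X\in\mathcal{T}(k)$ and all $Y\in\mathcal{B}(k)$.
\item $\tip(\capr(C),Y)$ for all $C\in\D$ and all $Y\in\mathcal{B}(k(C))$.
\item The points of type 3 for the mirror image of $\D$ in the $x$-axis, reflected back.
\end{enumerate}
There are $O(n\log^2 n)$ points, each determined by $O(1)$ disks. They are computed
independently of each other, in $O(n\log^4 n)$ time and $O(\log^3 n)$ rounds in total.

\begin{lemma}\label{lem:cand}
If two points pierce $\D$, then some piercing pair has a point in $Z$.
\end{lemma}
\begin{proof}
Write $\D=\D_1\cup\D_2$, where each $\D_i$ is nonempty and has a common point. Let
$c_i$ be the rightmost point of $\bigcap\D_i$, which is unique by strict convexity.
We may assume that $c_1$ is not to the right of $c_2$. We show that $c_1\in Z$.

Let $\theta$ be the slope of the segment $c_1c_2$. Put $\theta=+\infty$ or
$\theta=-\infty$ if $c_2$ is directly above or below $c_1$, and $\theta=0$ if
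$c_1=c_2$. If $c_1$ were strictly below a bottom line of slope at least $\theta$,
then so would be $c_2$, and the disk of that line would not be pierced. Top lines
are symmetric. Therefore
\begin{equation}\label{eq:half}
\begin{gathered}
c_1 \text{ is on or above all bottom lines of slope at least } \theta,\\
c_1 \text{ is on or below all top lines of slope at most } \theta.
\end{gathered}
\end{equation}

Assume that $c_1$ is not of type 1. Consider the angles of the outer normals at
$c_1$ of the disks of $\D_1$ that have $c_1$ on their boundary. None of them is $0$.
Let $\varphi^+$ be the smallest one in $(0,\pi]$, or $\pi$ if there is none. Let
$\varphi^-$ be the largest one in $[-\pi,0)$, or $-\pi$ if there is none. If
$\varphi^+-\varphi^->\pi$, then some angle lies in both $(-\pi/2,\pi/2)$ and
$(\varphi^-+\pi/2,\varphi^+-\pi/2)$. Moving $c_1$ slightly in that direction would
keep it in $\bigcap\D_1$ and increase its $x$-coordinate. Hence
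$\varphi^+-\varphi^-\le\pi$. So there are disks $C,A\in\D_1$ touched at $c_1$ by a
top line $\ell_C$ of slope $\alpha$ and a bottom line $\ell_A$ of slope $\beta$,
respectively, with $\alpha\le\beta$.

\smallskip\noindent\emph{Claim.} If $\beta>t_{k-1}$ and $\min(\beta,t_k)\ge\theta$,
then some $Y\in\mathcal{B}(k)$ contains $c_1$ and lies on or above $\ell_A$.

\smallskip
By~\eqref{eq:half}, $c_1$ is on or above $L^-(\beta)$. Since $c_1\in\ell_A$, we have
$\ell_A=L^-(\beta)$. Suppose that $\beta\ge t_k$. Then $\beta\in I_v$ for a canonical
node $v$ of the leaves $k+1,\dots,M$. All slopes in $I_v$ are at least
$t_k\ge\theta$, so $c_1\in B_v$, and we take $Y=B_v$. Otherwise $\beta$ is interior
to $I_k$. The intercept function of $A$ is at most that of $A_k$ on $I_k$, with
equality at $\beta$. So their derivatives agree at $\beta$, and $A_k$ also touches
$\ell_A$ at $c_1$. We take $Y=\cupr(A_k)$. This proves the claim.

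Symmetrically, if $\alpha<t_k$ and $\max(\alpha,t_{k-1})\le\theta$, then some
$X\in\mathcal{T}(k)$ contains $c_1$ and lies on or below $\ell_C$. There are now
three cases.

\smallskip\noindent\emph{Case $\alpha<\theta<\beta$.} Choose $k$ with
$\theta\in I_k$. Both versions of the claim apply and give $X$ and $Y$. The set
$X\cap Y$ contains $c_1$ and lies in the wedge below $\ell_C$ and above $\ell_A$. As
$\alpha<\beta$, the apex $c_1$ is the unique rightmost point of this wedge. So $c_1$
is of type 2.

\smallskip\noindent\emph{Case $\theta\le\alpha$.} We have $c_1=z_C(\alpha)$, and
$\alpha$ is safe for $C$ by~\eqref{eq:half}. For $t<\alpha$, the point $z_C(t)$ is to
the right of $c_1$ and strictly below $\ell_C$. It is therefore strictly below
$\ell_A$, whose slope exceeds $t$, so $t$ is not safe. By Lemma~\ref{lem:safe} the
safe slopes are exactly $[\alpha,\infty)$. Thus $t_{k-1}<\alpha\le t_k$ for $k=k(C)$,
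and the claim gives $Y\in\mathcal{B}(k)$. Every point of $\capr(C)$ other than $c_1$
that is not to the left of $c_1$ lies strictly below $\ell_A$. Hence
$c_1=\tip(\capr(C),Y)$ is of type 3.

\smallskip\noindent\emph{Case $\theta\ge\beta$.} Reflection in the $x$-axis turns
this into the previous case, so $c_1$ is of type 4.
\end{proof}

\subsection{Phase 2: Reporting unserved disks}
A \emph{query} is a triple $(p,q,\tau)$ of two points and a real number. Its
\emph{answer} is the set of disks $D$ with $\pow_D(p)>0$ and $\pow_D(q)>\tau$. After
lifting, it asks for the points strictly above two planes. We need only queries
whose answers have at most $K$ disks, with $K$ as in Fact~\ref{fact:net}. In this
phase and the next, the output is always correct, and the bounds on time and rounds
hold with high probability.

\begin{lemma}\label{lem:shallow}
Let $\kappa\in\{1,2\}$. We are given $n'\le N$ lifted disks and $m\le N$ ranges. Each
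range is the region strictly above $\kappa$ nonvertical planes and contains at most
$K$ of the points. All containments can be reported in $O^*(m^\kappa+n')$ time and
$O^*(1)$ rounds.
\end{lemma}
\begin{proof}
If $m\le b^2$ we use brute force. Otherwise we sample $b$ ranges. At most $bK$ points
lie in their union. We test these points against all $m$ ranges and remove them.

The other points lie on or below the lower envelope of the boundaries of the sampled
ranges. Consider this envelope over a box containing the disk centers. For
$\kappa=1$ it is an envelope of planes and has complexity $O(b)$. For $\kappa=2$ each
boundary consists of $O(1)$ triangles, and Fact~\ref{fact:env} gives $O(b^2\log b)$.
We triangulate the projection of the envelope. Over each relatively open triangle,
edge and vertex we take the prism of points on or below the envelope. This takes
$b^{O(1)}$ time and gives $O(b^\kappa\log b)$ disjoint prisms, none of which meets a
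sampled range. By Fact~\ref{fact:net}, each prism meets $O((m/b)\log N)$ ranges. We
find the points and the ranges of each prism by brute force, and recurse on the
prisms containing a point.

A subproblem at depth $i$ has at most $m(c\log N/b)^i$ ranges, for a constant $c$. So
the depth is $O(h)$, and depth $i\ge1$ is reached only if $b^i\le m(c\log N)^i$.
There are at most $(cb^\kappa\log b)^i$ subproblems at depth $i$. They have
$O^*(mb^{(\kappa-1)i})=O^*(m^\kappa)$ ranges in total, and their point sets are
disjoint. Each subproblem spends $O^*(1)$ time per range and point, and $O^*(1)$
rounds. All subproblems of one depth are processed together.
\end{proof}

\begin{lemma}\label{lem:report}
Given at most $N$ disks and at most $N$ queries, each with an answer of size at most
$K$, all answers can be found in $O^*(N^{4/3})$ time and $O^*(1)$ rounds.
\end{lemma}
\begin{proof}
We recurse to depth $h$. In a subproblem with $n'$ disks, we sample $b$ of them and
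form the vertical decomposition of the arrangement of their circles. It has $O(b^2)$
relatively open cells of constant complexity. Each query $(p,q,\tau)$ is assigned to
the cell $\Delta$ containing $p$. For this cell there are three kinds of disks.
\begin{itemize}
\item Disks containing $\Delta$ belong to no answer and are dropped.
\item For disks disjoint from $\Delta$, the condition $\pow_D(p)>0$ holds
automatically. We handle them by Lemma~\ref{lem:shallow} with $\kappa=1$.
\item The remaining disks are passed to a subproblem with the queries of $\Delta$. No
sampled disk is of this kind, so there are $O((n'/b)\log N)$ of them by
Fact~\ref{fact:net}.
\end{itemize}
Each subproblem spends $O^*(1)$ time per disk and query. At depth $i\le h$ there are
$O(b^{2i})$ subproblems with $O^*(N/b^i)$ disks each, and their query sets are
disjoint. As $b^h=\Theta(N^{1/3})$, the time so far is $O^*(N^{4/3})$.

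At depth $h$ there are $O(N^{2/3})$ subproblems with $O^*(N^{2/3})$ disks each. We
split their queries into groups of at most $N^{1/3}$, which gives $O(N^{2/3})$ groups
in all. Lemma~\ref{lem:shallow} with $\kappa=2$ handles each group in $O^*(N^{2/3})$
time. Calls at the same depth share their rounds.
\end{proof}

\subsection{Phase 3: Testing the candidates}
For $p\in Z$, let $\D_p$ be the set of disks not containing $p$. By
Lemma~\ref{lem:cand}, two points pierce $\D$ if and only if some $\D_p$ is empty or
has a common point.

For a nonempty set $G$ of disks, the function $\max_{D\in G}\pow_D$ is strictly convex
and has a unique minimizer $q$. We write $\opt(G)=(q,\tau)$, where $\tau$ is the
minimum value. The disks of $G$ have a common point exactly when $\tau\le0$, and then
$q$ is one. By Helly's theorem, $G$ has a \emph{basis}: a subset of at most three
disks with the same optimum. A disk $D$ \emph{violates} $G$ if $\pow_D(q)>\tau$. Every
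disk violates the empty set. The disks of $\D_p$ that violate $G$ form the answer of
the query $(p,q,\tau)$, or of $(p,p,0)$ if $G$ is empty.

\begin{lemma}\label{lem:lp}
We can compute $\opt(\D_p)$, or find that $\D_p$ is empty, for all $p\in Z$ in
$O^*(N^{4/3})$ time and $O^*(1)$ rounds.
\end{lemma}
\begin{proof}
Let $R_0=\D$. For $j<3h$, form $R_{j+1}$ by keeping each disk of $R_j$ with
probability $1/b$. Put $g=3h+1$ and $R_g=\emptyset$. With high probability
$|R_{3h}|\le K$. Together with Fact~\ref{fact:net}, this gives the following for all
$j<g$: a query with empty answer in $R_{j+1}$ has at most $K$ disks in its answer in
$R_j$. This holds for all queries at once, so they may be chosen adaptively.

For fixed $p$ and $V\subseteq\D_p$, the procedure $\textsc{Solve}(j,V)$ computes the
optimum of $H=(R_j\cap\D_p)\cup V$, or finds that $H$ is empty. If $j=g$, it tries all
subsets of at most three disks of $V$. Otherwise it repeats the following two steps
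four times, on its own copy of $V$, and returns the last optimum found.
\begin{enumerate}
\item Call $\textsc{Solve}(j+1,V)$ to get the optimum of $G=(R_{j+1}\cap\D_p)\cup V$.
\item Add to $V$ all disks of $R_j\cap\D_p$ that violate $G$.
\end{enumerate}
To see that this is correct, let $H$ be nonempty and fix a basis $F$ of $H$. We always
have $G\subseteq H$. Suppose that no disk of $F$ violates $G$, and let
$\opt(G)=(q,\tau)$. Then $\max_{D\in F}\pow_D(q)\le\tau$, and $\tau$ is at most the
optimal value of $H$, which is that of $F$. By uniqueness,
$\opt(G)=\opt(F)=\opt(H)$. Thus every iteration with a wrong optimum adds a new disk
of $F$ to $V$. Once the optimum is right, nothing more is added. So the fourth optimum
is right.

The query of step 2 has an empty answer in $R_{j+1}$, so it adds at most $K$ disks.
Hence $|V|\le 4gK$ throughout, and a call with $j=g$ takes $O^*(1)$ time. We run
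$\textsc{Solve}(0,\emptyset)$ for all $p\in Z$ in lockstep. There are $O(4^g)=O(1)$
executions of step 2, and each is one application of Lemma~\ref{lem:report}.
\end{proof}

We restart the algorithm if it exceeds its bound on time or rounds. Combining the
three phases and taking $h$ large gives the following.

\begin{theorem}\label{thm:decision}
For any fixed $\eps>0$, the 2-piercing problem for $n$ disks can be solved in
$O(n^{4/3+\eps})$ expected time and $O(n^\eps)$ expected rounds.
\end{theorem}

\begin{theorem}\label{thm:main}
For any fixed $\eps>0$, the weighted planar 2-center problem can be solved in
$O(n^{4/3+\eps})$ expected time.
\end{theorem}
\begin{proof}
Let $a=\max_i a_i$, so $r^*\ge a$. For $r=a$ some disk $D_i(r)$ is a single point,
which has to be a center. So one computation of $\opt$ tells whether $r^*=a$. It takes
$O(n)$ expected time by Clarkson's algorithm~\cite{Clarkson95}. Assume from now on that
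$r^*>a$. For $r>a$, Theorem~\ref{thm:decision} decides whether $r^*\le r$.

We use Megiddo's parametric search~\cite{Megiddo}. We keep values $r_1<r^*\le r_2$,
starting with $r_1=a$ and the cost $r_2$ of any solution. We simulate the decision
algorithm on the disks $D_i(r)$ for all $r\in(r_1,r_2)$ at once. The outcome of a
comparison changes at $O(1)$ values of $r$. In each round we collect these values for
the whole batch. A binary search among them, with $O(\log n)$ calls to the decision
algorithm, shrinks $(r_1,r_2)$ until it contains none of them. This resolves the batch.

The simulated run is the run on a value infinitesimally smaller than $r^*$. That input
does not depend on the random choices, so the bounds of Theorem~\ref{thm:decision}
apply. At the end, the answer is the same for all $r\in(r_1,r_2)$, and it is negative
for $r<r^*$. Hence $r^*=r_2$, and one more call at $r_2$ gives the centers. The total
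expected time is $O(n^{4/3+2\eps}\log n)$, and we rescale $\eps$.
\end{proof}

For input disks of radii $\rho_i$, take $w_i=1$ and $a_i=-\rho_i$. Then $\max(r^*,0)$
is the optimal radius in the 2-center problem for disks~\cite{Ahn,Kang}, so that
problem is solved within the same bound.

\section{Reduction from the uncovered point problem}
We are given $n$ distinct points and $n$ lines with integer coordinates and
coefficients. Apply the shear $(x,y)\mapsto(x,y+cx)$, where the integer $c$ is more
than twice the largest absolute value in the input. Then the points have distinct
$y$-coordinates and no line is horizontal. After sorting, the instance has the
following form, for some $U$ polynomial in the largest input number.
\begin{itemize}
\item The points $(u_j,v_j)$ have integer coordinates in $[-U,U]$, and $v_1<\dots<v_n$.
\item The lines are $x+\mu_i y=\nu_i$ with $|\mu_i|,|\nu_i|\le U$.
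\item If point $j$ is not on line $i$, then $|u_j+\mu_i v_j-\nu_i|\ge 1/U$.
\end{itemize}
We may take $U$ larger than any constant, and asymptotic notation below refers to $U$.
Put $L=U^5$, $v_0=-3U$ and $v_{n+1}=3U$. Point $j$ is represented by the pair
\[
  p_j=(-L+u_j,\;v_j),\qquad q_j=(L+u_j,\;-v_j).
\]
We construct three groups of disks.

\paragraph{Anchors.}
These are the two disks of radius $2U$ centered at $(-L,0)$ and $(L,0)$. They are
disjoint, and they contain all the $p_j$ and all the $q_j$, respectively. Every
piercing pair thus has the form $c_1=(-L+X,Y)$, $c_2=(L+X',-Y')$ with
$|X|,|Y|,|X'|,|Y'|\le 2U$.

\paragraph{Selectors.}
For each $j$ we take four closed halfplanes. The last two columns of the table give
the conditions for containing $c_1$ and $c_2$.
\[
\begin{array}{c|l|l|l}
 & \text{halfplane} & \text{contains } c_1 & \text{contains } c_2\\ \hline
P_j^+ & \text{below the line through } p_j \text{ and } (L,-v_{j+1}+\frac14) & Y\le v_j & Y'\ge v_{j+1}-\frac14\\[2pt]
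P_j^- & \text{above the line through } p_j \text{ and } (L,-v_{j-1}-\frac14) & Y\ge v_j & Y'\le v_{j-1}+\frac14\\[2pt]
Q_j^+ & \text{above the line through } q_j \text{ and } (-L,v_{j+1}-\frac14) & Y\ge v_{j+1}-\frac14 & Y'\le v_j\\[2pt]
Q_j^- & \text{below the line through } q_j \text{ and } (-L,v_{j-1}+\frac14) & Y\le v_{j-1}+\frac14 & Y'\ge v_j
\end{array}
\]
The lines have slopes $O(U/L)$, so the conditions are exact up to an additive error of
$O(U^2/L)$.

Write each halfplane as $f(x,y)\le0$, where $f$ is affine and $y$ has coefficient
$\pm1$. We replace it by the disk $f(x,y)+\zeta(x^2+y^2)/(2L^2)\le\zeta$, where
$\zeta=L^{-2}$, and keep its name. Inside the anchors we have $x^2+y^2\le 2L^2$. So
there the disk contains the halfplane and is contained in $\{f\le\zeta\}$, and the
table remains valid.

\paragraph{Line disks.}
For line $i$ we take the disk $E_i=\{\Phi_i\le0\}$, where
\[
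  \Phi_i(x,y)=\frac{x^2+y^2-L^2}{2L}-\mu_i y-\frac{\nu_i x}{L}+\frac1{2U}.
\]
Substituting the coordinates of $c_1$ and $c_2$ gives
\begin{equation}\label{eq:phi}
\begin{aligned}
\Phi_i(c_1)&=-(X+\mu_iY-\nu_i)+\tfrac1{2U}+O(U^2/L),\\
\Phi_i(c_2)&=(X'+\mu_iY'-\nu_i)+\tfrac1{2U}+O(U^2/L).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:select}
Each pair $(p_k,q_k)$ pierces all anchors and selectors. Conversely, if $(c_1,c_2)$
pierces all anchors and selectors, then for some $j$ we have
\[
X\le u_j+4/L,\qquad X'\ge u_j-4/L,\qquad |Y-v_j|,\,|Y'-v_j|=O(U^2/L).
\]
\end{lemma}
\begin{proof}
By construction, $p_k\in P_k^\pm$ and $q_k\in Q_k^\pm$. For $j\ne k$, the values
$Y=Y'=v_k$ satisfy one condition in each row of the table with a margin of at least
$1/4$. This proves the first statement.

For the converse, the bounds $|Y|,|Y'|\le2U$ give $c_2\notin P_n^+$ and
$c_1\notin Q_n^+$. So there is a least $j$ with $c_1\in P_j^+$ and $c_2\in Q_j^+$. We
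show that $c_1\in P_j^-$ and $c_2\in Q_j^-$. For $j=1$ this follows from the same
bounds. For $j>1$, minimality gives $c_1\notin P_{j-1}^+$ or $c_2\notin Q_{j-1}^+$. By
symmetry assume the former. Then $c_2\in P_{j-1}^+$, so $Y'\ge v_j-\frac14-o(1)$. Since
$v_j\ge v_{j-1}+1$, we get $c_2\notin P_j^-$ and hence $c_1\in P_j^-$. This gives
$Y\ge v_j-o(1)$, so $c_1\notin Q_j^-$ and hence $c_2\in Q_j^-$.

The bounds on $Y$ and $Y'$ now follow from the table. Let $\sigma^+$ and $\sigma^-$ be
the slopes of the lines defining $P_j^+$ and $P_j^-$. Both lines pass through $p_j$, so
\[
\sigma^-(X-u_j)-\zeta\ \le\ Y-v_j\ \le\ \sigma^+(X-u_j)+\zeta .
\]
Moreover $\sigma^--\sigma^+=(v_{j+1}-v_{j-1}-\frac12)/(2L-u_j)\ge 1/(2L)$. Therefore
$X-u_j\le 4L\zeta=4/L$. Reflection in the origin exchanges the roles of $P_j^\pm$ and
$Q_j^\pm$ and replaces $u_j$ by $-u_j$. It yields the bound on $X'$.
\end{proof}

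\begin{theorem}\label{thm:hard}
The uncovered point problem for $n$ points and $n$ lines with integer data reduces in
$O(n\log n)$ time to the 2-piercing problem for $5n+2$ disks. Hence, for any $\gamma>1$,
an $O(n^\gamma)$-time algorithm for the weighted 2-center problem gives one for the
uncovered point problem. This holds even if all $a_i=0$, and even if all $w_i=1$.
\end{theorem}
\begin{proof}
Suppose that point $k$ lies on no line. For each $i$, the number $u_k+\mu_iv_k-\nu_i$ is
at least $1/U$ or at most $-1/U$. By~\eqref{eq:phi}, the disk $E_i$ contains $p_k$ in
the first case and $q_k$ in the second. With Lemma~\ref{lem:select}, the pair
$(p_k,q_k)$ pierces all the disks.

Conversely, let $(c_1,c_2)$ pierce all the disks, and take $j$ from
Lemma~\ref{lem:select}. If point $j$ were on line $i$, then
$X+\mu_iY-\nu_i\le O(U^3/L)$ and $X'+\mu_iY'-\nu_i\ge-O(U^3/L)$. Since $U^3/L=U^{-2}$,
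equation~\eqref{eq:phi} would make both $\Phi_i(c_1)$ and $\Phi_i(c_2)$ positive, and
$E_i$ would not be pierced. So point $j$ lies on no line.

Finally, disks of radii $\rho_i$ can be pierced by two points exactly when $r^*\le1$ for
$w_i=1/\rho_i$ and $a_i=0$. They can also be pierced exactly when $r^*\le0$ for $w_i=1$
and $a_i=-\rho_i$.
\end{proof}

\section{Conclusions}
We solved the weighted planar 2-center problem, the 2-center problem for disks and the
2-piercing problem for disks in $O(n^{4/3+\eps})$ expected time. A smaller exponent for
any of them would give a smaller exponent for the uncovered point problem. We do not
know a reduction from the detection version of Hopcroft's problem, for which
Erickson~\cite{Erickson} proved an $\Omega(n^{4/3})$ bound in a restricted model.

It remains open to remove the randomization and the factor $n^\eps$. The reduction uses
disks of very different sizes, so it does not rule out a near-linear algorithm when the
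ratio of the radii is bounded.

\end{document}
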